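\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Two control parameters in a traffic flow model: the exact phase diagram of the open system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the phase diagram of the cellular automaton of L\'arraga, del R\'{\i}o and Mehta for \textit{automated vehicles} on an \textit{open road}, for every speed limit $V\geq3$. As the length $L$ of the road grows, the probability of a lasting jam tends to zero if the braking parameter satisfies $R\leq1/2$. For $R>1/2$ it tends to one above an explicit initial density $\rho_c(R)$, and to a value strictly between zero and one below it. The transition at $R=1/2$ is discontinuous for initial densities of at least $1-\sqrt{1-2/V}$, and continuous, with exponent one, for lower densities. The smearing seen in simulations therefore survives in the infinite system. We also show that a jam lives for a time of order $[R/(1-R)]^L$, and that its density is fixed by a conserved free volume. All results are proved, with no mean-field approximation.
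\end{abstract}

\section{Introduction}

Cellular automata have been a standard tool for the study of traffic since the work of Nagel and Schreckenberg (NaSch) \cite{nasch,review}. The NaSch model on an open road has been solved for speed limit one \cite{ers}. At higher speed limits each car carries a memory of its velocity, and the theory rests largely on simulations and mean-field schemes \cite{review,dai}. The life of a single jam is usually described by a random walk \cite{paczuski,barlovic}. A variant in which free flow is an absorbing state has been studied numerically \cite{iannini}.

L\'arraga, del R\'{\i}o and Mehta (LRM) \cite{lrm} modified the NaSch rules so that each car anticipates the move of its leader. Their first simulations placed the jamming transition near $R=0.55$ \cite{lrm99}. In \cite{lrm} they found that it is sharp for initial density $0.7$ and smeared out for $0.2$. They concluded, by analogy with granular matter, that both $R$ and the density are needed as effective temperatures. Their data did not decide whether the smearing persists for large systems, and they put the border between the two behaviours at a density of about $0.5$. L\'arraga, del R\'{\i}o and Schadschneider \cite{lrs} later studied a related model on a ring. They identified the outflow $(1-R)/R$ of a jam, which we use below, and obtained fundamental diagrams by neglecting the transition regions.

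The closest rigorous work is that of C\'aceres, Ferrari and Pechersky \cite{cfp} and of Ferrari and Rolla \cite{fr}, on a slow-to-start model on the infinite line. From them we take the idea of treating jams as queues whose fronts are non-crossing random walks. Shneer and Stolyar \cite{ss} treat a discrete model on a ring, and Blank \cite{blank} a deterministic one with acceleration. In \cite{cfp,fr,ss} there are only two speeds, and free cars move deterministically. In the LRM model cars accelerate gradually, free traffic is itself random and interacting, and the road has an entrance and an exit.

In this paper we determine the phase diagram of the LRM model for every speed limit $V\geq3$. To our knowledge it has not been obtained before. The main difficulty is at high densities, where many short-lived jams throttle one another's inflow. We overcome it by showing that jams which eventually dissolve cannot build up a growing deficit in the flow.

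The plan is as follows. Section 2 defines the model. Section 3 states the results and then proves them, first on a semi-infinite road and then on a finite one. Section 4 compares them with the simulations of \cite{lrm}.

\section{The model}

The road has cells $1,\dots,L$, each holding at most one car. Car $n$ follows car $n-1$. It has position $x_n$ and velocity $v_n\in\{1,\dots,V\}$, with $d_n=x_{n-1}-x_n-1$ empty cells ahead of it. We allow any $V\geq3$; LRM took $V=5$. One time step consists of four rules.

\begin{enumerate}
\item Acceleration: $v_n\leftarrow\min(v_n+1,V)$.
\item Noise: $v_n\leftarrow v_n-\eta_n(t)$. The \textit{coins} $\eta_n(t)$ are independent, and equal $1$ with probability $R\in(0,1)$ and $0$ with probability $p=1-R$.
\item Proximity: $v_n\leftarrow\min(v_n,d_n+v_{n-1})$, applied from the front backwards. The foremost car is unconstrained.
\item Movement: $x_n\leftarrow x_n+v_n$.
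\end{enumerate}

Cars beyond cell $L$ are then removed. Cell 1 is now necessarily empty, and a car with velocity $V$ is put there. This is the cycle of \cite{lrm}, observed just after the movement. In the proximity rule $d_n$ counts empty cells and $v_{n-1}$ is the updated velocity, as in \cite{lrs}; this reading is the one that excludes collisions.

The car entering at time $n\geq0$ has label $n$. The other initial cars have labels $-1,-2,\dots$. In the \textit{random initial state}, each cell other than the first is occupied independently with probability $\rho\in(0,1)$. These cars have independent, identically distributed velocities, equal to $1$ with some probability $q\in(0,1)$. We write
\[
\mu=\frac{1-R}{R},\qquad r=\frac{\rho}{1-\rho},\qquad U=V-1 .
\]
The letters $c,C$ denote positive constants that may change from line to line.

\section{The long-time state of the open system: results and analysis}

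\subsection{Results}

Let $T_L$ be the first time $t\geq1$ at which no car has velocity 1. Fix observation times $t_L$ with $t_L/L^2\to\infty$ and $(\ln t_L)/L\to0$. Our order parameter is the \textit{jamming probability}
\[
P_J(R,\rho)=\lim_{L\to\infty}\PP(T_L>t_L).
\]
Define $\rho_c(R)$ as the density at which
\begin{equation}
(V-2)\,Rr\,(1+Rr)=1-R,\qquad\text{that is,}\qquad
r=\frac{1}{2R}\left(\sqrt{1+\frac{4(1-R)}{V-2}}-1\right). \label{line}
\end{equation}
It decreases strictly with $R$, and $\rho_*:=\rho_c(1/2)=1-\sqrt{1-2/V}$.

\begin{theorem}
Start from the random initial state. In each of the following cases the limit $P_J$ exists and does not depend on the choice of $t_L$.
\begin{enumerate}
\item[(a)] If $R\leq1/2$, then $P_J=0$.
\item[(b)] If $R>1/2$ and $\rho<\rho_c(R)$, then $0<P_J<1$.
\item[(c)] If $R>1/2$ and $\rho>\rho_c(R)$, then $P_J=1$.
\end{enumerate}
Thus for $\rho\geq\rho_*$, $P_J$ jumps from $0$ to $1$ at $R=1/2$. For $\rho<\rho_*$, on the other hand,
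\begin{equation}
c\,(R-\tfrac12)\leq P_J\leq C\,(R-\tfrac12)\qquad\text{as }R\downarrow\tfrac12 . \label{linear}
\end{equation}
\end{theorem}

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(a)] From any initial state, all velocities are at least $V-1$ from time $T_L+(V-3)L$ onwards, and
\[
\EE T_L\leq
\begin{cases}
(L-1+\mu)/(\mu-1), & R<1/2,\\
CL^2, & R=1/2,\\
\mu^{-L}/(1-\mu)^2, & R>1/2.
\end{cases}
\]
\item[(b)] In cases (b) and (c) of Theorem 1, the roads of all lengths can be coupled with a variable $Z\in\{0,1,\dots,\infty\}$ satisfying $\PP(Z<\infty)=P_J$. Given $Z=z<\infty$, both $\mu^LT_L$ and its inverse are bounded in probability. Moreover, with conditional probability tending to one, the road at time $t_L$ holds a compact jam with exactly $z$ empty cells behind it. The distance from its front to the exit is bounded in probability.
\item[(c)] Let $R>1/2$ and $0<\zeta<(V-2)/(V-1)$. Leave cells $2,\dots,\lfloor\zeta L\rfloor+1$ empty, and fill all later cells with cars of velocity $1$. Then the density tends to $1-\zeta$ in probability along any sequence of times $t\leq e^{cL}$.
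\end{enumerate}
\end{theorem}

\subsection{Jams as queues: a conserved free volume}

The number of empty cells behind car $n$ is $z_n(t)=x_n(t)-1-(t-n)$. We call it the \textit{site} of the car, and call $u_n=v_n-1$ its \textit{speed}. Cars at the same site are bumper to bumper on the road. The rules become
\begin{equation}
z_n(t+1)=\min\bigl\{z_n(t)+\min(u_n(t)+1,U)-\eta_n(t),\ z_{n-1}(t+1)\bigr\}, \label{dyn}
\end{equation}
with $u_n(t+1)=z_n(t+1)-z_n(t)$. Cars enter at site 0. A car is \textit{stopped} if $u_n=0$ and \textit{moving} otherwise. It is \textit{blocked} if it ends a step at the site of its leader. A blocked car is at least as fast as its leader.

\begin{lemma}\label{slow}
Suppose all speeds are at least $k$ at time $t$, where $k\leq U-1$. Then the same holds at time $t+1$. If $k\leq U-2$, each car of speed $k$ at time $t+1$ shares its site with a car, itself or one ahead, which had speed $k$ and coin $1$ at time $t$ and still has speed $k$.
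\end{lemma}

\begin{proof}
Follow the blocked cars forward to the first unblocked one. Speeds do not increase along this chain. The speed of the unblocked car is $\min(u+1,U)-\eta$, where $u\geq k$ is its previous speed. This is at least $k$. For $k\leq U-2$, equality forces $u=k$ and $\eta=1$.
\end{proof}

The stopped cars at site $z$ form the \textit{queue} $z$. On the road it is a compact jam of velocity 1, and the free volume $z$ behind it is conserved. Let $\tau_z$ be the first time $t\geq1$ at which this queue is empty. By Lemma \ref{slow} with $k=0$, it then stays empty.

Until Section 3.6 we take $L=\infty$. This system is well defined: by (\ref{dyn}), the truncated positions $\min(z_n,z)$ evolve autonomously, and only finitely many cars are below site $z$ at any time. Put
\[
Z=\min\{z:\tau_z=\infty\},\qquad A_z(t)=\max\{n:z_n(t)\geq z\},
\]
with $\min\emptyset=\infty$. Note that $A_z(t)\leq A_0(t)=t$.

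Let $N_z$ be the number of cars with negative labels that start at site $z$. The $N_z$ are independent geometric variables of mean $r$. Write $M_z=N_0+\dots+N_{z-1}$. Let $H_z\leq N_z$ be the number of the $N_z$ cars that are stopped at time 1. The pairs $(N_z,H_z)$ are independent and identically distributed, and $H_z$ takes every value in $\{0,1,\dots\}$ with positive probability.

We attach the randomness to the sites, as follows.
\begin{itemize}
\item The initial cars at $z$, their velocities and their first coins belong to site $z$.
\item At time $t\geq1$, a moving car $n$ at site $z$ uses a coin $\xi^z_{n,t}$.
\item At time $t\geq1$, the stopped cars at $z$ use, from front to back, an infinite sequence of coins attached to $(z,t)$. We let $S_z(t)$ be the number of zeros before the first one in this sequence.
\end{itemize}
Every car gets a fresh coin at every step, so the law of the process is unchanged. The $S_z(t)$ are independent copies of a variable $S$ with $\PP(S=j)=Rp^j$ and $\EE S=\mu$. Let $\mathcal F_z$ be generated by the variables attached to sites below $z$. By autonomy, $M_z$, $A_z(\cdot)$ and $\tau_0,\dots,\tau_{z-1}$ are $\mathcal F_z$-measurable.

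The first stopped car with coin 1 stays where it is, together with all cars behind it at that site. If there is no such car, the queue disappears. Hence, for $1\leq t<\tau_z$, the queue consists of the labels from
\[
W_z(t)=-M_z-H_z+\sum_{i=1}^{t-1}S_z(i)
\]
to $A_z(t-1)$, and for $t\geq1$
\begin{equation}
\tau_z>t+1\iff\tau_z>t\ \text{ and }\ W_z(t+1)\leq A_z(t-1). \label{alive}
\end{equation}
Also, $\tau_z>1$ if and only if $H_z\geq1$.

We shall need a classical ruin formula. For $\mu<1$, integers $k\geq1$ and independent copies $S(i)$ of $S$,
\begin{equation}
\PP\Bigl(\sup_t\sum_{i=1}^t(S(i)-1)\geq k\Bigr)=\mu^{k+1}. \label{ruin}
\end{equation}
Indeed $\EE\mu^{-S}=\mu^{-1}$, so $\mu^{-\sum(S(i)-1)}$ is a martingale. By lack of memory, the overshoot above $k$ is distributed as $S$, and optional stopping gives (\ref{ruin}).

\subsection{Free traffic: flux and acceleration}

By \textit{free traffic} we mean (\ref{dyn}) with $\min(u_n+1,U)$ replaced by $U$. If both dynamics use the same initial positions and the same coins $\eta_n(t)$, induction shows that no car is ever ahead of its free counterpart. Free traffic is an exclusion process with sequential update. The next lemma is its known Burke property \cite{hsu,martin}, whose short proof we include.

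\begin{lemma}\label{burke}
In free traffic, let the initial gaps ahead of a car form an infinite independent sequence with $\PP(d=k)=\rho(1-\rho)^k$. Then its displacement $\Delta_t$ is a sum of $t$ independent steps. Each equals $U$ with probability $\beta=p/(1+Rr)$, and $U-1$ otherwise.
\end{lemma}

\begin{proof}
Suppose the leader moves by $U-1+J$, where $J$ is Bernoulli($\beta$) and independent of the gap $d$. The follower moves by $U-1+J'$, where $J'=\min(1-\eta,d+J)$, and the new gap is $d'=d+J-J'$. We have
\[
\PP(d+J=0)=\rho(1-\beta),\qquad \PP(d+J=k)=\rho(1-\rho)^{k-1}\beta/p\quad(k\geq1).
\]
Since $R\beta/p=(1-\rho)(1-\beta)$, the pair $(d',J')$ has the same product law as $(d,J)$. By induction on time, a leader with independent steps of this law has a follower with the same property. Now drive the car $k$ places ahead by such steps, induct on the cars, and let $k\to\infty$. This is legitimate because cars starting more than $Ut$ sites ahead have no influence up to time $t$.
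\end{proof}

The mean speed is $\bar u=U-1+\beta$, and the flux through a site is $\lambda=r\bar u$. Thus
\[
\lambda-\mu=(V-2)r-\frac{1-R}{R(1+Rr)},
\]
and by (\ref{line}), \textit{$\lambda-\mu$ has the sign of $\rho-\rho_c(R)$}.

We also need a lower bound on the progress of accelerating cars. Take independent coins $\xi_{j,i}$. To a sequence $0\leq j_1\leq\dots\leq j_b\leq a$ associate the speeds
\begin{equation}
w_0=1,\qquad w_i=\min(w_{i-1}+1,U)-\xi_{j_i,i}. \label{virtual}
\end{equation}
Let $G(a,b)$ be the minimum of $w_1+\dots+w_b$ over all such sequences, with $G(a,0)=0$.

\begin{lemma}\label{kernel}
Let $0<r'<r$ and $\nu<\min(r'\bar u,\,r'+\mu)$. For all small $\theta>0$,
\[
\sum_{a,b\geq0}\EE\,e^{-\theta[a+r'G(a,b)-\nu b]}<\infty .
\]
\end{lemma}

\begin{proof}
Cut an optimal sequence at the first $i\geq0$ with $w_i\geq U-1$, or at its end if there is none. The first part meets at most $U-2$ zero coins, and its speeds are at least 1. In the second part $w_i=U-\xi_{j_i,i}$. For a fixed cut the two parts use independent coins. Summing over the cut bounds the series by $K_1K_2$, where
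\[
K_1=\sum_{a,b}e^{-\theta[a+(r'-\nu)b]}\,\PP(D_{a,b}),\qquad
K_2=\sum_{a,b}e^{-\theta(a-\nu b)}\,\EE e^{-\theta r'G_0(a,b)} .
\]
Here $D_{a,b}$ is the event that some sequence meets at most $U-2$ zeros, and $G_0(a,b)=\min\sum_i(U-\xi_{j_i,i})$.

There are at most $(b+1)^{U-2}$ choices for the set of indices $i$ at which a zero is allowed. At every other index it is best to advance $j$ to the nearest coin 1, and these advances are independent copies of $S$. Hence
\[
K_1\leq C\sum_b(b+1)^{U-2}\bigl[\EE e^{-\theta(S+r'-\nu)}\bigr]^b ,
\]
which is finite for small $\theta$ because $\mu+r'>\nu$.

The quantity $G_0$ is a passage time of the type studied by Sepp\"al\"ainen \cite{sepp}, and we use the standard comparison with a stationary process. Run free traffic as in Lemma \ref{burke} with the coins $\xi$. Along any sequence, (\ref{dyn}) gives $z_{j_i}(i)\leq z_{j_{i-1}}(i-1)+U-\xi_{j_i,i}$, where $j_0=0$. The displacement of car $a$ therefore satisfies $\Delta_b\leq G_0(a,b)+d_1+\dots+d_a$. The initial gaps $d_j$ have mean $1/r$ and are independent of $G_0$. By Jensen's inequality,
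\[
\EE e^{-\theta r'G_0(a,b)}\leq e^{\theta ar'/r}\bigl[\EE e^{-\theta r'\Delta_1}\bigr]^b .
\]
So $K_2$ is finite for small $\theta$, because $r'<r$ and $r'\bar u>\nu$.
\end{proof}

\subsection{Low initial densities: the smeared transition}

When $\lambda<\mu$, a queue far from the entrance empties before the injected cars can reach it.

\begin{lemma}\label{sub}
If $\lambda<\mu$, then $\PP(\tau_z>z)\leq Ce^{-cz}$. The bound also holds conditionally on the initial velocities $v_{-1},v_{-2},\dots$, and is locally uniform in $R$.
\end{lemma}

\begin{proof}
Choose $\lambda<\lambda_1<\min(\mu,rU)$. For $z\geq4$ put $t=\lfloor z/U\rfloor$ and $n=\lfloor\lambda_1t-rz\rfloor<0$. The site $z_n(0)$ is a sum of $|n|$ gaps, with mean $z-\lambda_1t/r+O(1)$. The displacement of car $n$ is dominated by $\Delta_t$, which has mean $\lambda t/r$. By Chernoff bounds, $z_n(t)<z$ outside an event of probability $Ce^{-cz}$, and then $A_z(t)<n$.

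Next, $W_z(t+2)\geq-M_{z+1}+\sum_{i=1}^{t+1}S_z(i)$. The right side has mean $\mu t-rz+O(1)$, so it exceeds $n$ outside an event of probability $Ce^{-cz}$. Outside both events, (\ref{alive}) gives $\tau_z\leq t+2\leq z$. Neither estimate involves the initial velocities, and the same $\lambda_1$ serves for all nearby $R$.
\end{proof}

Now let $R>1/2$ and $\lambda<\mu$. By (\ref{alive}), queue 0 lives for ever if $H_0\geq1$ and $\sum_{i\leq t}(S_0(i)-1)\leq0$ for all $t$. So (\ref{ruin}) gives
\begin{equation}
\PP(Z<\infty)\geq\rho qR\,(1-\mu^2)>0. \label{lower}
\end{equation}
Next, condition on the event that cars $-1,\dots,-m$ all start with velocity at least 2. It has probability $(1-q)^m>0$, and on it there is no queue below site $z_{-m-1}(0)$. The conditional probability of $Z<\infty$ is then at most
\[
\PP\bigl(z_{-m-1}(0)<k\bigr)+\sum_{z\geq k}Ce^{-cz}.
\]
This is less than 1 if first $k$ and then $m$ are taken large. Hence
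\begin{equation}
0<\PP(Z<\infty)<1. \label{between}
\end{equation}

Finally let $\rho<\rho_*$, so that Lemma \ref{sub} holds uniformly for $R$ near $1/2$. If $\tau_z=\infty$, then $W_z(t+1)\leq t-1$ for all $t\geq1$. In that case the walk $\sum_{i=z+1}^{t}(S_z(i)-1)$ never reaches $M_{z+1}+z+1$. This walk is independent of $M_{z+1}$ and of the event $\{\tau_z>z+1\}$. By (\ref{ruin}) and $1-\mu^k\leq k(1-\mu)$,
\[
\PP(\tau_z=\infty)\leq(1-\mu)\,\EE\bigl[M_{z+1}+z+2;\ \tau_z>z+1\bigr].
\]
Summing over $z$, with the Cauchy--Schwarz inequality and Lemma \ref{sub}, we obtain
\begin{equation}
\PP(Z<\infty)\leq C(1-\mu)=C(2R-1)/R. \label{upper}
\end{equation}

\subsection{High initial densities: the sharp transition}

Let $R>1/2$ and $\lambda>\mu$. We prove that $Z<\infty$ almost surely. Choose $r'<r$ and $\nu$ such that
\[
\mu<\nu<\min(1,\,r'\bar u,\,r'+\mu).
\]
Fix $\theta>0$ so small that Lemma \ref{kernel} applies and
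\begin{equation}
\EE e^{\theta(S-\nu)}<1,\qquad e^{-\gamma}:=\EE e^{\theta(r'-N_0)}<1. \label{theta}
\end{equation}
Define
\[
Y_z=\sum_{t\geq1}e^{-\theta[A_z(t)+M_z-\nu t]},\qquad E_z=\{\tau_y<\infty\text{ for all }y<z\}.
\]
Both are $\mathcal F_z$-measurable. The sum $Y_z$ measures how far the arrivals at $z$ lag behind a steady stream of flux $\nu$. The central estimate says that this lag stays bounded, however many queues have formed and dissolved upstream.

\begin{lemma}\label{main}
$\sup_z\EE[Y_z;E_z]<\infty$.
\end{lemma}

\begin{proof}
\textit{Step 1: tracing a delay to its source.} Let $z,t\geq1$ and $n=A_z(t)+1$, so that $z_n(t)<z$. We build a path of (car, time) pairs backwards from $(n,t)$. It ends at $(j,i)$ if $u_j(i)=0$ or $i=\max(j,1)$. Otherwise it goes to $(j-1,i)$ if car $j$ is blocked at time $i$, and to $(j,i-1)$ if not. The path is finite. Call its end $(m,s)$ the \textit{source}, and put $y=z_m(s)<z$.

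We estimate separately, for each $y$, the terms of $Y_z$ whose source is at site $y$. In doing so, we may let all moving cars at sites $\geq y$ use the single array $\xi=\xi^y$. This does not change the joint law of the trajectories and the variables $N,H,S$. The array $\xi$ is independent of $\mathcal F_y$ and of all the variables $N,H,S$.

Read the path forwards. Every point after the source is a moving car at a site $\geq y$. A change of car keeps the site and does not lower the speed. A time step from $(j,i)$ with $i\geq s+1$ changes the speed $u$ to $\min(u+1,U)-\xi_{j,i}$, which is nondecreasing in $u$. So from time $s+1$ onwards the speeds dominate a sequence of the form (\ref{virtual}). For every $m_0\leq m$, therefore,
\begin{equation}
z-y\geq G_{m_0,s}\bigl(n-m_0,(t-s-1)_+\bigr), \label{path}
\end{equation}
where $G_{m_0,s}$ is $G$ computed from the coins $\xi_{m_0+j,s+i}$. Put
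\begin{align*}
\Gamma(m_0,s)&=\sum_{a,b\geq0}e^{-\theta[a+r'G_{m_0,s}(a,(b-1)_+)-\nu b]},\\
Q_{yz}&=e^{\theta[r'(z-y)-(M_z-M_{y+1})]}.
\end{align*}
By Lemma \ref{kernel}, $\EE\Gamma(m_0,s)$ is a finite constant. By (\ref{theta}), $\EE Q_{yz}\leq Ce^{-\gamma(z-y)}$. Now apply (\ref{path}), with $a=n-m_0$ and $b=t-s$. The terms of $Y_z$ whose source has site $y$, time $s$ and label at least $m_0$ add up to at most
\begin{equation}
e^{\theta}\,Q_{yz}\,e^{-\theta[m_0+M_{y+1}-\nu s]}\,\Gamma(m_0,s). \label{source}
\end{equation}
Below, $m_0$ is always a function of the variables $N,H,S$. The factor $\Gamma$ can then be averaged first, and gives a constant.

\textit{Step 2: entering cars and early sources.} Fix $t_0\geq1$. If the source is an entering car, then $y=0$ and we take $m_0=s$. Since $\nu<1$, these sources contribute a bounded expectation in total. For any other source with $s\leq t_0$ we take $m_0=-M_{y+1}$, which is the smallest label that can ever be at site $y$. Summing (\ref{source}) over $s$ and $y$, the two classes contribute at most $C(t_0)$ to $\EE Y_z$, uniformly in $z$.

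\textit{Step 3: late sources.} Each remaining source is a car of queue $y$ at a time $s$ with $t_0<s<\tau_y$. We take $m_0=W_y(s)$. On $E_z$ this queue disappears, so $s'=\tau_y-1$ is finite and at least $s$. By (\ref{alive}),
\[
W_y(s)>A_y(s'-1)-\sum_{i=s}^{s'}S_y(i).
\]
Insert this in (\ref{source}) and sum over all possible $s$ and $s'$. On $E_z$, the late sources at $y$ contribute at most
\begin{equation}
C\,Q_{yz}\,\mathbf 1_{E_y}\mathbf 1_{\{\tau_y>t_0\}}
\sum_{t_0<s\leq s'}e^{-\theta[A_y(s'-1)+M_y-\nu(s'-1)]}\,
e^{\theta\sum_{i=s}^{s'}(S_y(i)-\nu)}\,\Gamma(W_y(s),s). \label{late}
\end{equation}
Define $f_z=\EE[Y_z;E_z]$ and $h_z=\EE[Y_z;E_z,\tau_z>t_0]$.

In (\ref{late}) we first average $\Gamma$. We then average the $S_y(i)$ with $i>t_0$, which are independent of all the other remaining factors. By (\ref{theta}), the sum over $s$ at fixed $s'$ is bounded by a geometric series. The sum over $s'$ is then at most $Y_y$. Finally, $Q_{yz}$ depends only on the sites strictly between $y$ and $z$, so it is independent of what is left. This gives
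\begin{equation}
f_z\leq C(t_0)+C_1\sum_{y<z}e^{-\gamma(z-y)}h_y, \label{rec1}
\end{equation}
with $C_1$ independent of $t_0$.

\textit{Step 4: two nearby queues rarely both last.} To bound $h_z$, we multiply (\ref{late}) by $\mathbf 1_{\{\tau_z>t_0\}}$. If both queues are present at time $t_0$, then $W_z(t)<W_y(t)$ for all $t\leq t_0$, because cars do not overtake. So the event
\[
B_{yz}=\Bigl\{\sum_{i=1}^{t-1}\bigl(S_z(i)-S_y(i)\bigr)\leq M_{z+1}-M_y\ \text{ for all }t\leq t_0\Bigr\}
\]
occurs. Replace the two survival indicators by $\mathbf 1_{B_{yz}}$. The product $Q_{yz}\mathbf 1_{B_{yz}}$ is independent of $\mathcal F_y$, of $\xi$, and of the $S_y(i)$ with $i>t_0$. Averaging as in Step 3, we get
\begin{equation}
h_z\leq C(t_0)+C_2\sum_{y<z}\EE[Q_{yz};B_{yz}]\,f_y, \label{rec2}
\end{equation}
with $C_2$ independent of $t_0$.

The coefficient $\EE[Q_{yz};B_{yz}]$ depends on $y$ and $z$ only through $z-y$, and is at most $Ce^{-\gamma(z-y)}$. It tends to zero as $t_0\to\infty$, because a nondegenerate symmetric random walk exceeds every level. By dominated convergence, its sum $\varepsilon(t_0)$ over $z-y\geq1$ also tends to zero.

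Combining (\ref{rec1}) and (\ref{rec2}),
\[
f_z\leq C'(t_0)+\frac{C_1C_2\,\varepsilon(t_0)}{e^{\gamma}-1}\,\max_{y<z}f_y .
\]
Here we used $h_0\leq f_0=\sum_te^{-\theta(1-\nu)t}<\infty$. Choose $t_0$ so that the coefficient of the maximum is at most $1/2$. Induction on $z$ then shows that $f_z$ is bounded.
\end{proof}

Suppose now that $\delta=\PP(Z=\infty)>0$. Then $\PP(E_z)\geq\delta$ for every $z$. By Lemma \ref{main} and Markov's inequality, there is a $k\geq1$, independent of $z$, such that $\PP(E_z,\,Y_z\leq e^{\theta k})\geq\delta/2$. On this event $A_z(t)+M_z\geq\nu t-k$ for all $t\geq0$. By (\ref{alive}), queue $z$ then lives for ever provided that
\[
H_z\geq1\quad\text{and}\quad\sum_{i=1}^tS_z(i)\leq\nu(t-1)+H_z-k\quad\text{for all }t\geq1 .
\]
This condition is independent of $\mathcal F_z$. Its probability $c$ does not depend on $z$, and is positive because $\nu>\mu$ and $H_z$ is unbounded. Hence $\PP(Z=z)\geq c\delta/2$ for every $z$, which is impossible. We conclude that
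\begin{equation}
\PP(Z<\infty)=1. \label{one}
\end{equation}

\subsection{The finite road: lifetimes and densities}

\begin{proof}[Proof of Theorem 2(a)]
Suppose all speeds are at least $k$, with $1\leq k\leq U-2$. By Lemma \ref{slow}, the lowest site holding a car of speed $k$ rises by at least $k$ at each step. Sites are less than $L$, so no such car is left after $L$ steps. Applying this successively to the $V-3$ values of $k$ proves the first claim.

Let $F(t)$ be the label of the foremost stopped car, while there is one. Then $X(t)=F(t)-t+L-1$ lies in $[0,L-2]$. Give a coin $\eta_n(t)$ to every integer $n$. By Lemma \ref{slow}, $F(t+1)$ is at least the first $n\geq F(t)$ with $\eta_n(t)=1$. So $X$ dominates the chain $X\mapsto\max(X+S-1,0)$ started at 0. It follows that $T_L\leq\sigma$, the first time this chain is at least $L-1$. Its overshoot at time $\sigma$ is distributed as $S$. For this chain:
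\begin{itemize}
\item if $\mu>1$, then $X-(\mu-1)t$ is a submartingale;
\item if $\mu=1$, then $X(X+1)-2t$ is a martingale;
\item if $\mu<1$, then $\mu^{-X}/(1-\mu)-X-(1-\mu)t$ is a martingale.
\end{itemize}
In the last two cases the function of $X$ takes the same value at $-1$ and $0$, so the reflection has no effect. Optional stopping at $\sigma$ gives the three bounds.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 2(b)]
Theorem 1(a) follows from Theorem 2(a) and Markov's inequality. Let $R>1/2$. Drive the finite and the semi-infinite road by the same site variables, and mark quantities on the finite road by a superscript $L$.

While queue $z$ is present on the finite road, no car below site $z$ has left. The arrivals at $z$ are therefore the same on both roads. A car $n$ at site $z$ is on the road at time $t$ if and only if $n\geq z+t+1-L$. So the front of the queue obeys
\begin{equation}
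W^L_z(t+1)=\max\{W^L_z(t)+S_z(t),\ z+t+2-L\}, \label{front}
\end{equation}
with $W^L_z(1)\geq W_z(1)$. For the queue to survive this step, it is necessary that $W^L_z(t)+S_z(t)\leq A_z(t-1)$, and sufficient that $W^L_z(t+1)\leq A_z(t-1)$. In particular $\tau_z^L\leq\tau_z$.

If $\lambda<\mu$, Lemma \ref{sub} and the Borel--Cantelli lemma give $\tau_z\leq z$ for all large $z$. So on $\{Z=\infty\}$, almost surely $T_L\leq\max_{z<L}\tau_z\leq L$ for all large $L$. If $\lambda>\mu$, the event $\{Z=\infty\}$ is null by (\ref{one}).

Now suppose $Z=z$. Once the queues below $z$ have gone, every car below $z$ gains at least one site per step. Hence there is a finite random $\kappa$ with $A_z(t)\geq t-\kappa$ for all $t$. For large $L$ we have $W_z^L(1)=W_z(1)$. For $t\geq2$, the solution of (\ref{front}) is then
\begin{equation}
W^L_z(t)=\max\{W_z(t),\ z+t+1-L+X^*(t)\},\qquad
X^*(t)=\max_{2\leq s\leq t}\sum_{i=s}^{t-1}(S_z(i)-1). \label{solved}
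\end{equation}
By (\ref{ruin}), $\PP(X^*(t)\geq j)\leq\mu^{j+1}$ for $j\geq1$. Since $\tau_z=\infty$, the first entry of the maximum always meets the survival condition. The second can fail it only if $X^*(t)\geq L-\kappa-z-2$. For each fixed $k$, a union bound gives, uniformly in $t$,
\begin{equation}
\PP(Z=z,\ \kappa\leq k,\ \tau_z^L\leq t)\leq t\,\mu^{L-k-z-1}+o(1)\qquad(L\to\infty). \label{life}
\end{equation}
So, given $Z=z$, the variable $(\mu^L\tau_z^L)^{-1}$ is bounded in probability, and hence so is $(\mu^LT_L)^{-1}$. Theorem 2(a) gives the same for $\mu^LT_L$.

Since $t_L\mu^L\to0$, queue $z$ is present at time $t_L$ with conditional probability tending to one. Since $t_L/L\to\infty$ and $\mu<1$, the second entry in (\ref{solved}) is then the larger one, again with probability tending to one. The distance from the front to the exit is then $X^*(t_L)$, which is bounded in probability.

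This proves that $P_J=\PP(Z<\infty)$, and with it Theorem 2(b). Parts (b) and (c) of Theorem 1 are now (\ref{between}) and (\ref{one}). The bounds (\ref{linear}) are (\ref{lower}) and (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Theorem 2(c)]
There is a single queue, at $z=\lfloor\zeta L\rfloor$. By the argument of Lemma \ref{slow}, cars below site $z$ always have speed at least $U-1$. So while the queue lasts, $A_z(t)\geq t-k$ with $k=\lceil z/(V-2)\rceil$. Equation (\ref{front}) now holds from $t=0$, when the front is in cell $L$. The distance from the front to the exit is therefore $X^*(t)$, with the maximum taken over $0\leq s\leq t$. As in (\ref{life}), the queue has disappeared by time $t$ with probability at most $t\mu^{L-k-z-1}$. By the condition on $\zeta$, the exponent grows linearly in $L$. While the queue lasts, the number of empty cells lies between $z$ and $z+X^*(t)$.
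\end{proof}

\section{Discussion}

We have shown that the fate of the open road is decided by three fluxes: the injected flux $1$, the outflow $\mu$ of a jam, and the free flux $\lambda$ at the initial density.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline\hline
\textbf{Fluxes} & \textbf{Parameters} & \textbf{Outcome as $L\to\infty$}\\ \hline\hline
$\mu\geq1$ & $R\leq1/2$ & free flow\\ \hline
$\lambda<\mu<1$ & $R>1/2$, $\rho<\rho_c(R)$ & either, with positive probability\\ \hline
$\mu<\min(\lambda,1)$ & $R>1/2$, $\rho>\rho_c(R)$ & jam\\ \hline\hline
\end{tabular}
\end{center}

For $V=5$, the results compare with the simulations of LRM as follows.

\begin{itemize}
\item Lasting jams set in at exactly $R=1/2$. The border between the sharp and the smeared transition is $\rho_*=1-\sqrt{3/5}\approx0.225$, well below the suggested $0.5$. The simulated densities $0.2$ and $0.7$ lie on opposite sides of it.
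\item For $\rho=0.2$, equation (\ref{line}) reads $3R^2+28R-16=0$. Both outcomes persist, however long the road, for $1/2<R<(2\sqrt{61}-14)/3\approx0.540$. The value $R=0.51$, at which glassy behaviour was reported, is in this window. Free runs above the window, such as those seen at $R=0.8$, have vanishing probability as $L\to\infty$ in our initial ensemble.
\item The conserved free volume $Z$ accounts for the persistent free zone near the entrance, and gives different runs different jam densities. By Theorem 2(c), a single value of $R>1/2$ supports long-lived states of every density between $1/4$ and $1$.
\item Jams are only metastable, while free flow is absorbing for every $R$. If $R$ is lowered until the road clears and is then restored, the jam never returns.
\end{itemize}

These results establish that $R$ alone does not determine the long-lived state, and they identify the slow variable as a free volume, in the spirit of Edwards' description of powders \cite{edwards}. They do not show that $1/R$ and $1/\rho$ obey thermodynamic relations. We have also not determined $P_J$ on the line $\rho=\rho_c(R)$, $R>1/2$, or found a closed form for it inside the smeared region.

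\end{document}
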